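\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\OPT}{\mathrm{Wel}^{\mathsf{opt}}}
\newcommand{\GSP}{\mathrm{GSP}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\FIXP}{\mathsf{FIXP}}

\title{Exact Price of Anarchy and VCG Equilibrium Computation\\ in Sponsored Shopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a sponsored shopping auction, each advertiser bids on a catalog of products and may fill several slots. D\"utting, Li, Paes Leme, Spendlove, and Teng proved that autobidding equilibria exist under both Generalized Second-Price (GSP) and Vickrey--Clarke--Groves (VCG) payments, and that the Price of Anarchy (PoA) is at most $2$.

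We sharpen both theorems. First, we determine the PoA exactly for every vector of click-through rates $c_1\ge\dots\ge c_K$. With $C_t=c_1+\dots+c_t$ and $c_{K+1}=0$, it equals $2-c_1/C_K$ for GSP and $2-\min_t(c_1-c_{t+1})/C_t$ for VCG. Second, we settle the complexity of equilibrium computation under VCG. Exact computation is $\FIXP$-complete, and approximate computation is $\PPAD$-complete, already for a constant error.
\end{abstract}

\section{Introduction}

A shopping platform answers a query with a row of sponsored products and sells the positions in this row by auction. Several of the products may come from one retailer. Their bids are usually placed by an autobidder, which scales all of the retailer's values by one multiplier and seeks as much value as a Return-on-Investment (ROI) constraint allows.

D\"utting et al.~\cite{DLPST26} modeled this market and proved two theorems for both GSP and VCG: an autobidding equilibrium exists, and every equilibrium obtains half of the optimal welfare. Each theorem leaves a question.
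\begin{itemize}
\item \textbf{Efficiency:} Their example for the factor $2$ needs an unbounded number of equally good slots. An actual page has few slots, and clicks fall off with position. How much welfare can be lost on a given page?
\item \textbf{Computation:} They asked how hard it is to find an equilibrium. This has since been answered for GSP \cite{HLN26,HLY26}. To our knowledge it has remained open for VCG.
\end{itemize}

\subsection{Our Results}

Our first theorem answers the efficiency question for every page and both formats.

\medskip\noindent
\textbf{Main Result 1.} (Theorem~\ref{thm:poa}). For every vector $c$ of click-through rates,
\[
\PoA_{\GSP}(c)=2-\frac{c_1}{C_K},\qquad
\PoA_{\VCG}(c)=2-\min_{1\le t\le K}\frac{c_1-c_{t+1}}{C_t}.
\]

The formulas separate the two formats. GSP is never worse than VCG in the worst case, and its PoA with $K$ slots is at most $2-1/K$, with equality for equal slots. The PoA of VCG is $2$ exactly when $c_1=c_2$, so two slots suffice to reach it. If $c_k=q^{k-1}$ and $K\ge2$, the PoA of VCG is $1+q$. For the rates $(1,0.7,0.5)$ used as an illustration in \cite{DLPST26}, the two values are $17/11$ and $29/17$.

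Our second theorem identifies the complexity of the search problem behind the VCG existence theorem.

\medskip\noindent
\textbf{Main Result 2.} (Theorem~\ref{thm:complexity}). In a single VCG auction, computing an exact autobidding equilibrium is $\FIXP$-complete. Computing a $\gamma$-approximate one is $\PPAD$-complete for every sufficiently small constant $\gamma>0$.

\subsection{Technical Contributions}

The proof of the factor $2$ charges lost welfare to revenue. It uses two ideas that we borrow from \cite{DLPST26}: the decomposition of the auction into layers, and the observation that displaced items and the items displacing them have different owners. To go below $2$, we show that a fixed fraction $\sigma$ of the welfare is never needed in this charge.

Two effects produce this fraction. A bidder with multiplier $\alpha_i$ values each of its items at no less than $1/\alpha_i$ of its price, so small multipliers do limited harm. Meanwhile, competition for the top slot forces revenue to be comparable to the total winning bid, so the multipliers cannot all be large. The inequality $(1/\alpha_i-\sigma)^2\ge0$ balances these effects. The difficulty is the highest bidder, whose bids can be arbitrarily large without costing anyone anything. We replace its bids by \emph{reduced bids}, and show that every relevant layer still contains a payment that survives the reduction.

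For hardness, the obstacle is that a VCG bidder pays in every layer below its first item, so gadgets interfere. However, a bidder with $q$ items in a layer pays only the $q$ highest losing bids. We hide a signal behind a block of fixed bids and give its intended receiver just enough items to see past the block.

\subsection{Related Work}

\paragraph{Autobidding and PoA}
The factor $2$ originates with Aggarwal, Badanidiyuru, and Mehta \cite{ABM19}, and was extended to position auctions in \cite{DMMZ21}. Those papers treat many simultaneous auctions, where $2$ is tight even with one slot in each. Our formulas concern the single auction of \cite{DLPST26}, for which we know of no earlier bound below $2$. Deng et al.~\cite{DMMMZZ24} give GSP bounds that depend on the click-through rates in a different model, with non-uniform bids across many auctions.

\paragraph{Autobidding Equilibrium}
The solution concept is due to Li and Tang \cite{LT24}. For GSP sponsored shopping, Hansen, Li, and Nie \cite{HLN26} prove $\FIXP$-membership, and $\PPAD$-completeness for every constant error $0<\gamma<1$. Huang, Liu, and Yan \cite{HLY26} prove $\FIXP$-completeness; see also \cite{Shi26} for budgets and \cite{HLYW26} for algorithms with few bidders or slots. The GSP reduction of \cite{HLN26} lets one bid price many items, which cannot happen within a VCG layer.

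We use several ideas from this literature. From \cite{HLN26} we take the approximation notion, the source problem for $\PPAD$-hardness, and the use of geometric price levels with a bidder whose bids are fixed. Ties between bidders with different values, inverted by feedback, also supply the nonlinearity in \cite{HLY26}. Our complement gadget follows the threshold gadgets of \cite{PP21}.

\section{Preliminaries}

There are $n$ bidders and $K$ slots with click-through rates $1\ge c_1\ge\dots\ge c_K>0$. Set $c_k=0$ for $k>K$, and write
\[
C_t=c_1+\dots+c_t,\qquad d_k=c_k-c_{k+1}.
\]
Bidder $i$ owns items of values $v_{i1}\ge v_{i2}\ge\dots\ge0$. We pad catalogs with items of value zero when convenient. Bidder $i$ chooses a multiplier $\alpha_i\in[1,A]$ and bids $b_e=\alpha_iv_e$ on each of its items $e$.

An \emph{allocation} $a$ is a ranking of all items. It is \emph{valid} if the bids are nonincreasing along it. The item $e$ in position $k$ gives its owner value $c_kv_e$. For a distribution $\pi$ over valid allocations, $V_i$ and $P_i$ denote the expected value and payment of bidder $i$. The welfare is $\Wel=\sum_iV_i$, and $\OPT$ is the largest welfare of any ranking.

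\subsection{GSP and VCG Payments}

Under GSP, each item pays per click the highest bid that is ranked below it and belongs to another bidder. Under VCG, let $\beta^i_1\ge\beta^i_2\ge\cdots$ be the bids of the bidders other than $i$. Then $i$ pays
\[
\sum_kc_k\beta^i_k-\sum_{k:\ a(k)\text{ not owned by }i}c_kb_{a(k)}.
\]

We describe both rules by layers. \emph{Layer} $k$ has weight $d_k$ and consists of the set $S_k$ of the first $k$ items. A \emph{unit} is a pair $(k,e)$ with $e\in S_k$. It has weight $d_k$, value $v=v_e$, and a \emph{price} $\tau$:
\begin{itemize}
\item Under GSP, $\tau$ is the per-click payment of $e$.
\item Under VCG, if $e$ is the $s$-th item of its owner $i$ in the ranking, then $\tau=\beta^i_{k-s+1}$.
\end{itemize}
Thus a VCG bidder with $q$ items in $S_k$ is charged the $q$ highest bids of others outside $S_k$, and the highest of these is charged to its last item. For every unit, the VCG price is at most the GSP price, which is at most $b_e$.

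For a function $F$ of units, let $\langle F\rangle_i$ be the expectation of $\sum d_kF(k,e)$ over the units of bidder $i$, and let $\langle F\rangle=\sum_i\langle F\rangle_i$. Since $c_l=\sum_{k\ge l}d_k$, both formats satisfy $V_i=\langle v\rangle_i$ and $P_i=\langle\tau\rangle_i$. The \emph{slack} of bidder $i$ is $Z_i=V_i-P_i$.

\subsection{Autobidding Equilibria}

\begin{definition}[\cite{LT24,DLPST26,HLN26}]\label{def:eq}
Let $0\le\gamma<1$. A pair $(\alpha,\pi)$ is a \emph{$\gamma$-approximate autobidding equilibrium} if:
\begin{itemize}
\item[(a)] every allocation in the support of $\pi$ is valid;
\item[(b)] $Z_i\ge0$ for every $i$;
\item[(c)] $Z_i>\gamma V_i$ implies $\alpha_i=A$.
\end{itemize}
An (exact) \emph{autobidding equilibrium} is the case $\gamma=0$.
\end{definition}

For a payment rule $\mathcal M$, let $\PoA_{\mathcal M}(c)$ be the supremum of $\OPT/\Wel$ over all bidders, catalogs, caps $A$, and exact equilibria, for auctions with rates $c$ and $\OPT>0$.

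\section{Price of Anarchy}

Define
\[
\sigma_{\GSP}=\frac{c_1}{C_K},\qquad \sigma_{\VCG}=\min_{1\le t\le K}\frac{c_1-c_{t+1}}{C_t}.
\]

\begin{theorem}[Exact Price of Anarchy]\label{thm:poa}
Let $\mathcal M\in\{\GSP,\VCG\}$. Every pair $(\alpha,\pi)$ satisfying conditions (a) and (b) has
\[
\OPT\le(2-\sigma_{\mathcal M})\,\Wel .
\]
Moreover, $\PoA_{\mathcal M}(c)=2-\sigma_{\mathcal M}$ for every $c$.
\end{theorem}

Write $\sigma=\sigma_{\mathcal M}\in[0,1]$. For VCG we have $\sum_{k\le t}d_k=c_1-c_{t+1}\ge\sigma C_t$ for all $t\ge0$. A nonincreasing nonnegative sequence is a nonnegative combination of indicators of prefixes. Hence, for VCG,
\begin{equation}\label{eq:abel}
\sum_kd_kx_k\ge\sigma\sum_kc_kx_k\qquad\text{whenever }x_1\ge x_2\ge\dots\ge0 .
\end{equation}

Let $u>0$ be the largest value of any item. Define
\[
M_i=\langle\min(\tau,v)\rangle_i,\qquad O=\langle(\tau-u)^+\rangle .
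\]
Throughout this section, dropping the bidder index means summing over bidders. The first lemma identifies three terms that the factor $2$ gives away.

\begin{lemma}\label{lem:loss}
$2\,\Wel-\OPT\ge Z+M+O$.
\end{lemma}

\begin{proof}
Fix a valid allocation, a layer $k$, and a level $\theta\in(0,u)$. Call an item \emph{high} if its value exceeds $\theta$, and \emph{low} otherwise. Suppose there are $t$ high items, of which $h$ lie in $S_k$. An optimal ranking has $\min(k,t)$ high items among its first $k$.

Suppose bidder $i$ has $\ell_i\ge1$ low items in $S_k$. Its high items have larger bids, so they all lie in $S_k$. The $t-h$ high items outside $S_k$ therefore belong to other bidders, and their bids exceed $\theta$. The low items of $i$ are its last $\ell_i$ items in $S_k$, so their prices are at least the $\ell_i$ highest bids of others outside $S_k$. At least $\min(\ell_i,t-h)$ of these prices exceed $\theta$.

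Summing over $i$, the number of units in layer $k$ with $v\le\theta<\tau$ is at least
\[
\min(k-h,\,t-h)=\min(k,t)-h .
\]
Integrate over $\theta$, sum over $k$ with weights $d_k$, and take expectations. This gives
\[
\OPT-\Wel\le\langle(\min(\tau,u)-v)^+\rangle .
\]
Since $v\le u$, we have $(\min(\tau,u)-v)^+=\tau-(\tau-u)^+-\min(\tau,v)$. Finally, $\langle\tau\rangle=\Wel-Z$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:poa}]
By Lemma~\ref{lem:loss}, it suffices to show
\begin{equation}\label{eq:goal}
Z+M+O\ge\sigma\,\Wel .
\end{equation}
We may assume $\sigma>0$. Number the bidders so that bidder $1$ owns an item of value $u$.

\medskip\noindent
\textbf{Case 1: bidder $1$ bids strictly more than every other bidder.}
Then the top slot always holds an item of bidder $1$ of value $u$. Its units satisfy $\min(\tau,v)+(\tau-u)^+=\tau$, so $M+O$ is at least their total payment $P_{\mathrm{top}}$. Under VCG, \eqref{eq:abel} gives
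\[
P_{\mathrm{top}}=\sum_kd_k\beta^1_k\ge\sigma\sum_kc_k\beta^1_k=\sigma\Big(P_1+\sum_{i\ne1}\alpha_iV_i\Big).
\]
Under GSP, $P_{\mathrm{top}}=c_1\beta^1_1=\sigma C_K\beta^1_1$, and slot $k$ contributes at most $c_k\beta^1_1$ to $P_1+\sum_{i\ne1}V_i$. In both formats, $M+O\ge\sigma(P_1+\sum_{i\ne1}V_i)$. Adding $Z\ge\sigma Z_1$ proves \eqref{eq:goal}.

\medskip\noindent
\textbf{Case 2: some bidder $j\ne1$ submits a highest bid.}
Let $\beta=\beta^j_1$. Then
\[
v_{j1}\le u\le\beta\le\alpha_jv_{j1},
\]
and every unit of the item in the top slot under GSP, as well as the unit in layer $1$ under VCG, has price $\beta$. Define
\[
y_i=\frac1{\alpha_i}\quad(i\ne j),\qquad
y_j=\min\Big\{\frac{v_{j1}}{\beta},\ \max\Big\{\frac1{\alpha_j},\sigma\Big\}\Big\}\in\Big[\frac1{\alpha_j},1\Big].
\]
The \emph{reduced bid} of an item $e$ of bidder $i$ is $b'_e=\min(v_e/y_i,\beta)$. It equals $b_e$ if $i\ne j$. It is always at most $b_e$. The top item of $j$, and any item in the top slot, has reduced bid $\beta$. Put
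\[
B_i=\langle b'\rangle_i,\qquad G_i=\langle\min(\tau,b')\rangle_i ,
\]
so that $G_i=P_i$ for $i\ne j$. We use two lemmas, proved in the following subsections.

\begin{lemma}\label{lem:individual}
In Case 2, every bidder satisfies $Z_i+M_i\ge\sigma V_i+\sigma(Z_i+G_i-\sigma B_i)$.
\end{lemma}

\begin{lemma}\label{lem:aggregate}
In Case 2, $\sigma B\le Z+G+O$.
\end{lemma}

Summing the first over all bidders and applying the second gives $Z+M\ge\sigma\Wel-\sigma O$. This implies \eqref{eq:goal}.
\end{proof}

The matching lower bound adapts the example of \cite{DLPST26}. We shorten the loser's catalog and make the winner's constraint bind.

\begin{example}[Tightness for every $c$]\label{ex:tight}
Let $t$ attain the minimum in $\sigma_{\VCG}$ under VCG, and let $t=K$ under GSP. In both cases $\sigma=(c_1-c_{t+1})/C_t$. For small $\varepsilon>0$, put $x=(C_t-\varepsilon(C_K-c_1))/c_1>\varepsilon$.
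\begin{itemize}
\item Bidder 1 has one item of value $x$ and $K-1$ items of value $\varepsilon$, and uses $\alpha_1=1/\varepsilon$.
\item Bidder 2 has $t$ items of value $1$, and uses $\alpha_2=1$.
\end{itemize}
Break ties for bidder 1. It takes every slot and has $V_1=P_1=C_t$, while $V_2=P_2=0$. Both constraints bind, so this is an equilibrium for every cap $A\ge1/\varepsilon$. Ranking the item of value $x$ first and the items of bidder 2 next shows
\[
\frac{\OPT}{\Wel}\ge\frac{c_1x+C_{t+1}-c_1}{C_t}\ \xrightarrow{\ \varepsilon\to0\ }\ 2-\frac{c_1-c_{t+1}}{C_t}=2-\sigma .
\]
\end{example}

The GSP formula also holds when self-pricing is allowed. Self-pricing can only raise payments, so the upper bound still applies, and the payments in the example do not change.

\subsection{Proof of Lemma~\ref{lem:individual}}

Let $X_i=\langle(v-y_i\beta)^+\rangle_i$. Then $V_i=y_iB_i+X_i$, and $X_i=0$ for $i\ne j$. We first show
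\begin{equation}\label{eq:M}
M_i\ge y_iG_i+\sigma X_i .
\end{equation}
Every unit of $i$ has $\min(\tau,v)\ge y_i\min(\tau,b')$, which settles $i\ne j$.

For $i=j$, put $x_l=(v_{jl}-y_j\beta)^+$. The items with $x_l>0$ bid more than $\beta$, so they always fill the first slots in order of value. Hence $X_j=\sum_lc_lx_l$. If a unit of the $l$-th such item has price $\beta$, then
\[
\min(\tau,v)=v_{jl}=y_j\min(\tau,b')+x_l .
\]
Under GSP, all units of the first such item have price $\beta$, and they add $c_1x_1\ge\sigma X_j$. Under VCG, the $l$-th such item has price $\beta$ in layer $l$, and these units add $\sum_ld_lx_l\ge\sigma X_j$ by \eqref{eq:abel}. This proves \eqref{eq:M}.

Let $T_i=Z_i+G_i\le V_i$. Since $Z_i\ge0$ and $y_i\le1$, \eqref{eq:M} gives $Z_i+M_i\ge y_iT_i+\sigma X_i$. Substituting $X_i=V_i-y_iB_i$, we get
\[
Z_i+M_i-\sigma V_i-\sigma(T_i-\sigma B_i)\ \ge\ (y_i-\sigma)(T_i-\sigma B_i).
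\]
It remains to check that this product is nonnegative.
\begin{itemize}
\item If $y_i>\sigma$, then $y_i=1/\alpha_i$, also for $i=j$. No price of $i$ exceeds the corresponding reduced bid, so $G_i=P_i$. Thus $T_i=V_i\ge y_iB_i\ge\sigma B_i$.
\item If $y_i<\sigma$, then $X_i=0$. For $i=j$ this holds because $y_j=v_{j1}/\beta$. Thus $T_i\le V_i=y_iB_i\le\sigma B_i$. \qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:aggregate}: GSP part}

All reduced bids are at most $\beta$, so $B\le C_K\beta$. The item in the top slot has price and reduced bid $\beta$. Hence $G\ge c_1\beta\ge\sigma B$. \qed

\subsection{Proof of Lemma~\ref{lem:aggregate}: VCG part}

Fix a valid allocation and a level $\theta\in(0,\beta)$. Call an item \emph{active} if $b'_e>\theta$, and a unit \emph{good} if $\min(\tau,b')>\theta$. Suppose there are $r$ active items, of which $h$ belong to $j$. Then $1\le h<r$, and the active items of $j$ are its first $h$ items.

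We claim that \emph{every layer $k<r$ contains a good unit}. There are three possibilities.
\begin{itemize}
\item All $h$ active items of $j$ lie in $S_k$. The last of them has price $\beta^j_{k-h+1}\ge\beta^j_{r-h}>\theta$.
\item An active item of $j$ lies outside $S_k$, and some $i\ne j$ has an item in $S_k$. The last item of $i$ in $S_k$ has price above $\theta$, and its reduced bid is at least its price.
\item An active item of $j$ lies outside $S_k$, and $j$ owns all of $S_k$. Then the $k$-th item of $j$ is active and has price $\beta$.
\end{itemize}

Let $G(\theta)$ be the total weight of good units, and $G_{-1}(\theta)$ the weight of those not owned by bidder $1$. Let $B(\theta)$ be the total click-through rate of active items. Integrating over $\theta$ and taking expectations turns these into $G$, $G-G_1$, and $B$. By the claim,
\[
G(\theta)\ge c_1-c_r\ge\sigma C_{r-1}.
\]

If $\theta\ge u$, we use $B(\theta)\le C_{r-1}+c_r$ and $\sigma c_1\le d_1$ to obtain
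\begin{equation}\label{eq:high}
\sigma B(\theta)\le c_1-c_r+\sigma c_r=(1-\sigma)(c_1-c_r)+\sigma c_1\le(1-\sigma)G(\theta)+d_1 .
\end{equation}

If $\theta<u$, the first item of bidder $1$ is active. Let $p$ be its position. The last active item has position at least $\max(p,r)$, so $B(\theta)\le C_{r-1}+c_{\max(p,r)}$. Bidder $1$ has no units in layers $k<p$, so the claim also gives $G_{-1}(\theta)\ge c_1-c_{\min(p,r)}$. Since $c_{\max(p,r)}+c_{\min(p,r)}=c_p+c_r$,
\begin{align}
\sigma B(\theta)&\le c_1-c_r+\sigma c_{\max(p,r)}\notag\\
&=(1-\sigma)(c_1-c_r)+\sigma\big(c_1-c_{\min(p,r)}+c_p\big)\notag\\
&\le(1-\sigma)G(\theta)+\sigma\big(G_{-1}(\theta)+c_p\big).\label{eq:low}
\end{align}

Integrate \eqref{eq:high} and \eqref{eq:low} and take expectations. We have $u\,\mathbb E[c_p]\le V_1$. The unit in layer $1$ has price $\beta$, so $d_1(\beta-u)\le O$. Using $G_1=P_1$,
\[
\sigma B\le(1-\sigma)G+\sigma(G-G_1+V_1)+O=G+\sigma Z_1+O\le G+Z+O .
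\]
This proves the lemma and completes the proof of Theorem~\ref{thm:poa}. \qed

\section{Equilibrium Computation under VCG}

The input now consists of rational values, click-through rates, and a cap $A$. VCG values and payments depend on $\pi$ only through the matrix of probabilities that item $e$ takes position $k$. We represent an exact equilibrium by $\alpha$ and this matrix. Any Birkhoff decomposition of the matrix gives a suitable $\pi$.

\begin{theorem}\label{thm:complexity}
For a single VCG sponsored shopping auction:
\begin{itemize}
\item[(i)] Computing an exact autobidding equilibrium is $\FIXP$-complete.
\item[(ii)] Computing a $\gamma$-approximate equilibrium is in $\PPAD$ when $\gamma>0$ is given in binary, and is $\PPAD$-hard for an absolute constant $\gamma>0$.
\end{itemize}
Both hardness results hold for every fixed rational cap $A\ge4$.
\end{theorem}

\subsection{Membership}

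Let $N$ be the number of items and $b_{(k)}$ the $k$-th highest bid. Put
\[
U_i(\alpha)=\sum_kc_kb_{(k)}-\sum_kc_k\beta^i_k\ge0 .
\]
For valid $\pi$ we have $Z_i=U_i-(\alpha_i-1)V_i$. In particular, (b) holds automatically when $\alpha_i=1$. Let $\Pi$ denote truncation to $[1,A]$.

\paragraph{Exact equilibria}
The OPT-gate of \cite[Theorem 3.1]{FHHH23} allows a $\FIXP$ circuit to obtain, at every fixed point, an optimal solution of a bounded linear program whose coefficients it computes. It requires linearly independent equality constraints and a point satisfying them together with all inequalities strictly. Apply it to maximize $\sum_{e,k}(N+1-k)\,b_eX_{ek}$ over doubly stochastic matrices $X$, with one redundant equality removed. The optimal solutions are exactly the mixtures of valid allocations. Compute $V_i$ from $X$, compute $U_i$ by sorting networks, and map $\alpha_i$ to $\Pi(\alpha_i+Z_i)$. Every fixed point is an equilibrium.

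\paragraph{Approximate equilibria}
Let $\mathcal P$ be the convex hull of the permutations of $(c_1,\dots,c_N)$. For a small $\nu>0$, let $x(\alpha)$ maximize $b\cdot x-\frac\nu2\|x\|^2$ over $\mathcal P$. This point is Lipschitz in $\alpha$, and it maximizes the linear function with coefficients $b-\nu x(\alpha)$ over $\mathcal P$. It is therefore a mixture of at most $N$ rankings that sort $b-\nu x(\alpha)$. The point and the mixture can be computed in polynomial time \cite{GLS88}.

Let $V_i$ be the value under $x(\alpha)$, and put $h_i=U_i-(\alpha_i-1+\gamma/2)V_i$. Finding a $\nu$-almost fixed point of the map $\alpha_i\mapsto\Pi(\alpha_i+h_i)$ is in $\PPAD$, since the map is polynomially computable and its Lipschitz constant has polynomial bit length \cite{EY10}. At such a point, $h_i>\nu$ implies $\alpha_i\ge A-\nu$, and $h_i<-\nu$ implies $\alpha_i\le1+\nu$.

We round this point by linear programming, a standard step (cf.~\cite{EY10}). Choose a multiple $\lambda_i$ of $\gamma/4$ within $\gamma/8$ of $\alpha_i$. The unknowns are $\alpha'\in[1,A]^n$ and a distribution $\pi'$ on the rankings above. Require each of these rankings to be valid for $\alpha'$. Then $U_i$ is a linear form in $\alpha'$, read off from the first ranking, and $V_i$ is linear in $\pi'$. Also require $|\alpha'_i-\lambda_i|\le\gamma/8$ and:
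\begin{itemize}
\item $\alpha'_i=1$ if $h_i<-\nu$, and $U_i\ge(\lambda_i-1+\gamma/8)V_i$ otherwise;
\item $\alpha'_i=A$ if $h_i>\nu$, and $U_i\le(\lambda_i-1+7\gamma/8)V_i$ otherwise.
\end{itemize}
These two lines imply (b) and (c), respectively. The almost fixed point violates each constraint by at most $(2N+1)\nu$. The coefficients have polynomial bit length, independently of $\nu$. So the least possible maximum violation is either $0$ or at least $2^{-\mathrm{poly}}$. For a suitable $\nu$ of polynomial bit length, the system is therefore feasible, and we solve it.

\subsection{The Simulation Framework}

A \emph{system} has nodes $i\in[n]$, each with a \emph{floor} $t(i)\in[T]$ and a rational \emph{gain}
\[
g_i(z)=\theta_i-\sum_{j\ne i}w_{ij}z_j,\qquad w_{ij}\ge0 .
\]
If $w_{ij}>0$, we call $j\to i$ an \emph{arc of floor} $t(i)$, and we require $t(j)\le t(i)+1$. Let $E\ge1$ bound the number of arcs of each floor. We use two kinds of systems.
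\begin{itemize}
\item A \emph{bounded} system has $|\theta_i|,w_{ij}\le1$ and constant $E$. Here we set $\rho=0$.
\item A \emph{paired} system has $T=1$ and a list of disjoint pairs of nodes $(j_\ell,j'_\ell)$, $\ell\in[\rho]$.
\end{itemize}
Let $\delta=1/(100+\rho)$. Let $\mu_i=3$ if $i$ is the second member of a pair, and $\mu_i=2$ otherwise. Node $i$ will be a bidder with $\alpha_i=\mu_i(1+\delta z_i)$.

\begin{lemma}\label{lem:sim}
Given a system and a cap $A\ge4$, one can construct in polynomial time a VCG auction with bidders $0,1,\dots,n$ and the following property.
\begin{itemize}
\item[(i)] For a bounded system, there is $\gamma>0$ depending only on $E$ such that every $\gamma$-approximate equilibrium has $z\in[0,1]^n$ and
\[
g_i>\tfrac1{10}\Rightarrow z_i=1,\qquad g_i<0\Rightarrow z_i=0 .
\]
\item[(ii)] For a paired system, every exact equilibrium has $z\in[0,1]^n$ and
\[
\hat g_i>0\Rightarrow z_i=1,\qquad \hat g_i<0\Rightarrow z_i=0 .
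\]
Here $\hat g_i=g_i$ for unpaired nodes. For the $\ell$-th pair $(j,j')$, with $m_\ell=\min(z_j,z_{j'})$,
\begin{align*}
\hat g_j&=g_j-\delta\textstyle\sum_{\ell'>\ell}m_{\ell'}-x_\ell\,(\frac12+\delta m_\ell),\\
\hat g_{j'}&=g_{j'}-\delta\textstyle\sum_{\ell'>\ell}m_{\ell'}-(1-x_\ell)(\frac23+\delta m_\ell),
\end{align*}
for some $x_\ell\in[0,1]$ that equals $1$ if $z_j>z_{j'}$ and $0$ if $z_j<z_{j'}$.
\end{itemize}
\end{lemma}

\begin{proof}
We specify items by \emph{nominal bids}. An item of bidder $i\ge1$ with nominal bid $p$ has value $p/\mu_i$, so it bids $p(1+\delta z_i)$. An item of bidder $0$, the \emph{anchor}, with nominal bid $p$ has value $p/A$. Let $Q$ be the total number of non-anchor items. Put $L=4^{E+2}$ and $p_t=L^{1-t}$.

\medskip\noindent
\textbf{Items.}
\begin{enumerate}
\item Both members of pair $\ell$ get a \emph{tie item} of nominal bid $16+\rho-\ell$.
\item Each bidder $i$ of floor $t$ gets a \emph{calibration item} of value $v_i^*\in[p_t,3p_t]$, fixed below. It also gets $r_i$ \emph{lower guards} of nominal bid $p_t$, and one \emph{upper guard} of nominal bid $p_t/(1+\delta)$. For each floor $t$, the anchor gets $2Q$ items of nominal bid $p_t$.
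\item The $s$-th arc $j\to i$ of floor $t$ forms a \emph{stage}. Let $q=4^{-s}p_t$. The receiver $i$ gets items of nominal bid $3q$ until it has exactly $R+s$ items of nominal bid above $2q$. The sender $j$ gets one item of nominal bid $q$. The anchor gets $R+s-1$ items of nominal bid $2q$ and $Q$ items of nominal bid $q$.
\item The anchor gets one item whose value is $3A$ times the total value of all non-anchor items. We assume that floor $1$ is nonempty, so this item is always ranked first.
\end{enumerate}
The \emph{early} items of a bidder $i$ of floor $t$ are its tie item and its sender items in floor $t-1$. Their values exceed $p_t$. Let $r_i\ge1$ be the least integer for which
\begin{equation}\label{eq:guards}
\sum_{e\text{ early}}(v_e-p_t)-r_i(1-1/\mu_i)\,p_t\le-p_t/2 .
\end{equation}
The left side is then at least $-7p_t/6$. Let $R$ bound the total number of early items, guards, and calibration items of any one bidder. Let $\Gamma\ge1$ be such that the values of each bidder of floor $t$ sum to at most $\Gamma p_t/4$, for any choice of $v_i^*$. For bounded systems, $R$ and $\Gamma$ can be chosen to depend only on $E$. For paired systems, they are polynomial.

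By induction on $s$, every bidder of floor $t$ or $t+1$ has at most $R+s-1$ items before stage $s$ of floor $t$. In particular, step 3 is well defined.

\medskip\noindent
\textbf{Layers.}
Put $\Lambda=40\Gamma$, $D_t=\Lambda^{1-t}$, and $\kappa_t=D_tp_t$. The following layers have positive weight.
\begin{itemize}
\item The \emph{posted layer} of floor $t$ has weight $D_t$. Its index $K_t$ is $Q$ plus the number of anchor items of nominal bid above $p_t$.
\item The layer of a stage has weight $\eta\kappa_tw_{ij}/(\delta q)$. Its index is the number of items of nominal bid above $2q$.
\item The \emph{tie layer} of pair $\ell$ has index $2\ell$ and weight $\eta/(16+\rho-\ell)$. We count it as part of floor $1$.
\end{itemize}
Choose $\eta\in(0,1]$ so that $\eta|\theta_i|\le1/10$ for all $i$, and the stage and tie layers of each floor $t$ have total weight at most $D_t/\Lambda^2$. For bounded systems, $\eta$ depends only on $E$. The rates are $c_k=\sum_{k'\ge k}d_{k'}$. A final rescaling to make $c_1\le1$ changes no equilibrium. Set $\gamma=\eta/(20\Gamma)$ in case (i) and $\gamma=0$ in case (ii).

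\medskip\noindent
\textbf{Bounds that hold for all multipliers.}
The anchor's first item gives $P_0\le V_0/3$, so $\alpha_0=A$ in every equilibrium under consideration. The anchor therefore submits its nominal bids.

Whatever the other multipliers are, $S_{K_t}$ contains every item with bid above $p_t$ and none with bid below $p_t$. At least $Q$ anchor items with bid $p_t$ lie outside it. So every non-anchor unit has price exactly $p_t$ in layer $K_t$, and price at least $p_t$ in earlier layers.

Fix a bidder $i$ of floor $t$, and consider each layer's contribution to $Z_i$. If $t>1$, its values are at most $p_{t-1}/8$. The layers up to $K_{t-1}$ thus contribute at most $0$, and $i$ has no units in them when $\alpha_i\le4$. Call all remaining layers except $K_t$ \emph{minor}. Their total weight is at most $4D_t/\Lambda=D_t/(10\Gamma)$. Hence any set of minor layers contributes at most $\kappa_t/10$, and at least $-\kappa_t/10$ when $\alpha_i\le4$. Also, $V_i\le\Gamma\kappa_t$ when $\alpha_i\le4$.

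\medskip\noindent
\textbf{The slack when $z\in[0,1]^n$.}
In a stage layer, the winning set is fixed. The losing bids begin with $R+s-1$ copies of $2q$, then the sender's bid $q(1+\delta z_j)$, then $Q$ copies of $q$. The receiver has $R+s$ units, so its contribution is a constant minus $\eta\kappa_tw_{ij}z_j$. The other bidders of the stage's floor, and those of the next floor, pay only anchor bids. Bidders of later floors have no units. A non-anchor bidder of an earlier floor pays anchor bids and possibly the sender's bid.

Thus, for $i$ of floor $t$, the stage layers contribute a constant minus $\eta\kappa_t(\sum_jw_{ij}z_j+\varepsilon_i)$. Here $\varepsilon_i=0$ if $T=1$, and for bounded systems
\[
0\le\varepsilon_i\le E\sum_{t'>t}\kappa_{t'}/\kappa_t\le\tfrac1{20}.
\]

In the tie layer of pair $\ell$, the non-anchor winners are the members of earlier pairs and one member of pair $\ell$. Each has one unit, priced at the losing tie bid $(16+\rho-\ell)(1+\delta m_\ell)$. The winning member $i$ of pair $\ell$ receives $-\eta(1-1/\mu_i+\delta m_\ell)$. Each member of an earlier pair receives a constant minus $\eta\delta m_\ell$. Let $x_\ell$ be the probability that $j_\ell$ wins.

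Posted layers other than $K_t$ contribute constants to $Z_i$. For $0<z_i<1$, layer $K_t$ contributes a constant $\varphi_i$, equal to $D_t$ times the sum of $v_i^*-p_t$ and the left side of \eqref{eq:guards}. At $z_i=0$ the bidder may lose lower guards, and at $z_i=1$ it may win its upper guard. So this layer contributes $\varphi_i+Y_i$, where $Y_i\ge0$ if $z_i<1$ and $Y_i\le0$ if $z_i>0$.

The sum of all these constants is affine in $v_i^*$ and does not depend on the other calibration values. It is at most $-\kappa_t/2+\kappa_t/10$ at $v_i^*=p_t$, and at least $5\kappa_t/6-\kappa_t/10$ at $v_i^*=3p_t$. Choose $v_i^*$ to make it $\eta\kappa_t\theta_i$. Then $|\varphi_i|\le\kappa_t/5$, and, with $\hat g_i=g_i$ for bounded systems,
\begin{equation}\label{eq:slack}
Z_i=\eta\kappa_t(\hat g_i-\varepsilon_i)+Y_i .
\end{equation}

\medskip\noindent
\textbf{Equilibria.}
Suppose $\alpha_i>\mu_i(1+\delta)$. In layer $K_t$, the bidder wins its upper guard in addition to the items counted in $\varphi_i$. Any further items it wins there have value below $p_t$. So $Z_i\le\varphi_i-\kappa_t/2+\kappa_t/10<0$, contradicting (b).

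Suppose $\alpha_i<\mu_i$. Then the bidder loses its lower guards, so $Z_i\ge\varphi_i+\kappa_t/2-\kappa_t/10\ge\kappa_t/5>\gamma V_i$. This contradicts (c).

Hence $z\in[0,1]^n$ and $\alpha_i<4\le A$ for all $i\ge1$. Conditions (b) and (c) now give $0\le Z_i\le\eta\kappa_t/20$ in case (i), and $Z_i=0$ in case (ii). Both conclusions follow from \eqref{eq:slack}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complexity}: $\PPAD$-hardness}

In \textsc{Pure-Circuit} \cite{DFHM24}, each variable is the output of one gate and takes a value in $\{0,1,\bot\}$. A Boolean gate must give the correct output whenever its inputs with values in $\{0,1\}$ determine that output. A purification gate has one input and two outputs. At least one output lies in $\{0,1\}$, and both equal the input if the input lies in $\{0,1\}$.

We use the \emph{bounded forward span} theorem of Hansen, Li, and Nie \cite{HLN26}. For some constant $\omega$, satisfying all gates is $\PPAD$-hard even when the gates are listed so that the outputs of the $s$-th gate are read only by gates of index at most $s+\omega$.

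Decode $z_i\in\{0,1\}$ as itself and every other value as $\bot$. By Lemma~\ref{lem:sim}(i), the gain $\frac12-z_a$ implements NOT, and $\frac12-z_a-z_b$ implements NOR. These generate the other Boolean gates. For purification, take two nodes with gains $\frac13-z_a$ and $\frac23-z_a$, each followed by NOT. If $z_a\ge\frac12$, the first node is $0$. If $z_a<\frac12$, the second is $1$. If $z_a\in\{0,1\}$, both equal $1-z_a$.

Divide the gates into consecutive blocks of $\omega$, and number the blocks in reverse order. Place the nodes of each gate on the floor given by its block. Every arc $j\to i$ then has $t(j)\le t(i)+1$, and $E=O(\omega)$. The system is bounded, so Lemma~\ref{lem:sim}(i) gives hardness for a constant $\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:complexity}: $\FIXP$-hardness}

We build a paired system and apply Lemma~\ref{lem:sim}(ii).

\paragraph{Affine gains}
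For a node $a$, add unpaired nodes $a_1,a_2,\bar a$ with gains
\[
1-z_a-z_{\bar a},\qquad \tfrac12-z_{a_1},\qquad \tfrac12-z_{a_2}.
\]
If $z_a+z_{\bar a}>1$, then $z_{a_1}=0$, $z_{a_2}=1$, and $z_{\bar a}=0$, which is impossible. If $z_a+z_{\bar a}<1$, then $z_{\bar a}=1$, which is also impossible. So $z_{\bar a}=1-z_a$. Applying the gadget twice gives a copy of $z_a$. By reading complements and copies, each node introduced below can be given any affine gain in the variables of those nodes, including its own.

\paragraph{Squares}
Let $f$ be an affine function with values in $[0,1]$. Use the $\ell$-th pair $(j,j')$ and an unpaired node $h$. Put $\xi=\frac72\delta z_j+6\delta^2z_h\in[0,\frac1{25}]$, and set
\[
g_j=\tfrac14+\xi+\delta\sum_{\ell'>\ell}z_{j_{\ell'}},\qquad
g_{j'}=\tfrac13-\xi+\delta\sum_{\ell'>\ell}z_{j_{\ell'}},\qquad
g_h=f-z_j .
\]
We show $z_j=z_{j'}$ by downward induction on $\ell$. By the induction hypothesis, the sums cancel in $\hat g_j$ and $\hat g_{j'}$. If $z_j>z_{j'}$, then $x_\ell=1$ and $\hat g_j<0$, forcing $z_j=0$, a contradiction. The reverse inequality is excluded in the same way.

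Write $\zeta=z_j=z_{j'}$. The probability $x_\ell$ cancels in the combination
\[
(\tfrac23+\delta\zeta)\,\hat g_j+(\tfrac12+\delta\zeta)\,\hat g_{j'}
=\tfrac\xi6-\tfrac7{12}\delta\zeta-\delta^2\zeta^2
=\delta^2(z_h-\zeta^2).
\]
If $z_h>\zeta^2$, one of the two gains is positive, so $\zeta=1$. If $z_h<\zeta^2$, one is negative, so $\zeta=0$. Both are contradictions, and therefore $z_h=\zeta^2$.

Next, $f>\zeta$ would force $z_h=1$ and hence $\zeta=1$, while $f<\zeta$ would force $z_h=0$ and hence $\zeta=0$. Both are impossible, so $z_h=f^2$. Products of variables now follow from $zz'=2(\frac{z+z'}2)^2-\frac12z^2-\frac12z'^2$.

\paragraph{Three-player games}
Computing an exact Nash equilibrium of a three-player game is $\FIXP$-complete \cite{EY10}. Introduce a node with variable $s_{pa}$ for each player $p$ and action $a$, and a node with variable $\lambda_p$ for each player. Let $\psi_{pa}(s)$ be $\frac12$ plus the bilinear expected payoff of action $a$. Scale the payoffs so that $0<\psi_{pa}<1$ on the whole unit cube. Using squares, give $s_{pa}$ the gain $\psi_{pa}(s)-\lambda_p$. Give $\lambda_p$ the gain $\sum_as_{pa}-1$.

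If $\sum_as_{pa}>1$, then $\lambda_p=1$ and every $s_{pa}=0$. If $\sum_as_{pa}<1$, then $\lambda_p=0$ and every $s_{pa}=1$. So the sum is $1$. Every played action has $\psi_{pa}\ge\lambda_p$, and an action with $\psi_{pa}>\lambda_p$ is played with probability one. Hence only best responses are played, and $s$ is a Nash equilibrium. Each $s_{pa}$ is a rational affine function of one multiplier, so the reduction is separable linear in the sense of \cite{EY10}. \qed

\section{Conclusion and Future Directions}

The worst-case welfare of sponsored shopping is now known exactly for every vector of click-through rates. Under GSP it is governed by the share of clicks that go to the top slot. Under VCG it also depends on how quickly the first few rates fall. Computationally, VCG equilibria are complete for the same classes as GSP equilibria.

Our VCG hardness results are weaker than the known GSP results in three respects. They hold for a small constant $\gamma$, and not for every $\gamma<1$. They use unequal click-through rates. They also assume a prescribed cap, whereas \cite{HLN26} derives the cap from the instance. The complexity of VCG with $K$ identical slots is a natural next question. On the welfare side, it remains to find the exact PoA when the cap or the size of each catalog is bounded.

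\begin{thebibliography}{99}\small

\bibitem{ABM19} G.~Aggarwal, A.~Badanidiyuru, and A.~Mehta. Autobidding with constraints. \emph{WINE}, 2019.

\bibitem{DFHM24} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 2024. arXiv:2209.15149.

\bibitem{DMMMZZ24} Y.~Deng, M.~Mahdian, J.~Mao, V.~Mirrokni, H.~Zhang, and S.~Zuo. Efficiency of the generalized second-price auction for value maximizers. \emph{WWW}, 2024. arXiv:2310.03105.

\bibitem{DMMZ21} Y.~Deng, J.~Mao, V.~Mirrokni, and S.~Zuo. Towards efficient auctions in an auto-bidding world. \emph{WWW}, 2021. arXiv:2103.13356.

\bibitem{DLPST26} P.~D\"utting, Y.~Li, R.~Paes Leme, K.~Spendlove, and Y.~Teng. Autobidding equilibria in sponsored shopping. arXiv:2602.21966, 2026.

\bibitem{EY10} K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM Journal on Computing}, 39(6), 2010.

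\bibitem{FHHH23} A.~Filos-Ratsikas, K.~A. Hansen, K.~H{\o}gh, and A.~Hollender. FIXP-membership via convex optimization: Games, cakes, and markets. \emph{FOCS}, 2021. arXiv:2111.06878.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HLN26} K.~A. Hansen, Y.~Li, and X.~Nie. Complexity of autobidding equilibria in GSP sponsored shopping. arXiv:2610.13716, 2026.

\bibitem{HLY26} Y.~Huang, Z.~Liu, and Y.~Yan. On the complexity of exact autobidding equilibria. arXiv:2611.04475, 2026.

\bibitem{HLYW26} Y.~Huang, Z.~Liu, Y.~Yan, and Z.~Wang. GSP autobidding equilibria with few advertisers or slots. arXiv:2610.29310, 2026.

\bibitem{LT24} J.~Li and P.~Tang. Vulnerabilities of single-round incentive compatibility in auto-bidding: Theory and evidence from ROI-constrained online advertising markets. \emph{IJCAI}, 2024. arXiv:2210.06107.

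\bibitem{PP21} C.~Papadimitriou and B.~Peng. Public goods games in directed networks. \emph{EC}, 2021. arXiv:2106.00718.

\bibitem{Shi26} N.~Shimizu. FIXP-completeness in second-price auctions. arXiv:2611.00543, 2026.

\end{thebibliography}

\end{document}
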